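\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}

\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cO}{{\cal O}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\dt}{\operatorname{dim\,tot}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{A short proof of the Milnor formula\\
and the index formula\\ for characteristic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Saito's theorem that a constructible \'etale
sheaf on a smooth variety has a characteristic cycle with integer
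coefficients, satisfying the Milnor formula and, on a projective
variety, the index formula. The index formula is obtained modulo each
large prime $d$ from the Milnor formula for one rational function,
whose poles are $d$ conjugate hyperplane sections.

We take Beilinson's singular support as given. The results on
ramification that we use all concern curves. The proof needs no
vanishing topos, no Radon transform, no pull-back theorem and no
Thom--Sebastiani formula.
\end{abstract}

Carrying out a program of Deligne, Beilinson \cite{Be} attached to a
constructible complex $\cF$ on a smooth variety $X$ its singular
support, a closed conical subset of $T^*X$ of the same dimension as
$X$, and Saito \cite{CC} assigned multiplicities to its components.
The resulting characteristic cycle is the only cycle satisfying the
Milnor formula
\begin{equation*}
-\dt\phi_u(\cF,f)=(CC\cF,df)_u
\tag{\ref{eqMil}}
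\end{equation*}
at the isolated characteristic points $u$ of morphisms $f$ from
\'etale $X$-schemes to curves. Its coefficients are integers. If $X$
is projective over an algebraically closed field, it satisfies the
index formula
\begin{equation*}
\chi(X,\cF)=(CC\cF,T^*_XX)_{T^*X}.
\tag{\ref{eqEP}}
\end{equation*}
These are Theorems 5.9, 5.18 and 7.13 of \cite{CC}. We prove the three
statements, for the same base fields and coefficient rings, in
Theorems \ref{thmM}, \ref{thmZ} and \ref{thmEP}.

The main new point is the proof of (\ref{eqEP}). Take a prime
$d>\dim X$, generic linear forms $s_i,h_i$, and the function
\[
f=\frac{s_1}{h_1}+\cdots+\frac{s_d}{h_d}.
\]
The vanishing cycles of $f$ along its polar divisor may be
complicated, but we never compute them. The cyclic permutation of the
indices acts freely on the strata of this divisor, so whatever the
divisor contributes to either side of (\ref{eqEP}) is a multiple of
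$d$. What remains on each side is a sum over the finitely many
characteristic points of $f$, and (\ref{eqMil}) matches the terms.
Hence the two sides agree modulo every large prime. There is no
induction on the dimension.

To construct the cycle, we let $f$ run through a vector space of
functions. The pairs $(u,f)$ with $df(u)$ in a given component of the
singular support form an irreducible variety, and its generic point
dictates the multiplicity. Both sides of (\ref{eqMil}) are conserved
when $f$ is deformed to the generic function. Integrality then follows
from linear algebra, except in characteristic $2$, where we compare $X$
with $X\times\bA^1$ by means of the index formula for a product of two
curves.

In \cite{CC}, the construction rests on vanishing cycles over general
bases and on the universal family of pencils. Integrality in
characteristic $2$ depends on the Thom--Sebastiani formula \cite{TS}
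through \cite{notes}. The index formula is deduced, following
Beilinson, from a pull-back theorem and the Radon transform; see also
\cite{push}. Abe \cite{Abe} gave another construction using
$\infty$-categories. Saito, Xiong and Yang \cite{SXY}, starting from
the cycle of \cite{CC}, reproved the index formula by
microlocalization. These last two approaches also treat proper
varieties that are not projective, which ours does not.

Several ideas below are borrowed. Proposition \ref{prcont} is a special
case of Saito's continuity statement \cite[Proposition 2.16]{CC}, and
its reduction to the theorem of Deligne and Laumon \cite{DL} is his. We
give a direct version of that reduction, in which the compactification
argument comes from \cite[Proposition 6.1]{Or}. Lemma \ref{lmtr} and
the passage to $X\times\bA^1$ are due to Beilinson, after a suggestion
of Deligne; see \cite[4.12]{Be} and the proof of
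\cite[Theorem 5.18]{CC}. Isolating one term of a global formula by a
covering that kills the ramification elsewhere is a device found in
\cite{DL} and \cite{notes}. Divisibility of the degrees of closed
points is a familiar tool in the study of the index of a variety, as
in \cite{ELW}, but we know of no earlier use of it to prove
(\ref{eqEP}). No result of \cite{CC} is used in the proofs.

Section \ref{scont} proves the conservation of the total dimension in a
one-parameter family. Section \ref{sCC} constructs the characteristic
cycle with rational coefficients. Section \ref{sEP} proves the index
formula, and Section \ref{sZ} shows that the coefficients are integers.

\tableofcontents

\section{Continuity of the total dimension}\label{scont}

\subsection{Vanishing cycles and conductors}

Let $\Lambda$ be a finite local ring whose residue field $\Lambda_0$
has characteristic invertible on all the schemes considered. By a
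constructible complex we mean a bounded constructible complex of
$\Lambda$-modules of finite tor-dimension. Ranks, Swan conductors and
Euler characteristics are computed after applying
$\otimes^L_\Lambda\Lambda_0$. This functor commutes with the cohomology
of varieties and of Milnor fibers, since these have finite
cohomological dimension. In particular it preserves local acyclicity,
and Theorems \ref{thmM}, \ref{thmEP} and \ref{thmZ} for $\Lambda$
follow from the same theorems for $\Lambda_0$. Except in these three
statements, we therefore take $\Lambda$ to be a field. We keep the
letter $\cF$ for the pull-backs of a complex $\cF$, and write $X_{(x)}$
for a strict localization.

Let $f\colon X\to Y$ be a morphism of finite type to a smooth curve
over an algebraically closed field, and let $u\in X$ be a closed point.
The stalk $\phi_u(\cF,f)$ of the complex of vanishing cycles carries an
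action of the inertia group at $f(u)$. We set
\[
a_u(\cF,f)=\dt\phi_u(\cF,f),\qquad \dt=\dim+\operatorname{Sw},
\]
taking alternating sums over the cohomology. This is an integer by the
Hasse--Arf theorem \cite[19.3]{Se}. It is additive in $\cF$, \'etale
local on $X$ and $Y$, and unchanged by an extension of algebraically
closed base fields. For a complex $\cK$ on $Y$, the number
$a_y(\cK)=a_y(\cK,{\rm id})$ is the Artin conductor.

Besides the proper and smooth base change theorems, we use the
following standard facts about a constructible complex $\cF$ and a
morphism $f\colon X\to Y$ of finite type of noetherian schemes.

\begin{itemize}
\item[(A1)] Over a dense open subset of $Y$, the morphism $f$ is
universally locally acyclic relatively to $\cF$ \cite[2.13]{TF}.
\item[(A2)] If $Y$ is a henselian trait, the complex of vanishing
cycles is constructible and commutes with change of trait
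\cite[3.2, 3.7]{TF}.
\item[(A3)] If $f$ is locally acyclic relatively to $\cF$, then for
every geometric point $x$ with image $y$, the direct image of $\cF$ by
$X_{(x)}\to Y_{(y)}$ commutes with finite base change
\cite[Corollaire 2.6]{app}.
\end{itemize}

We also need two theorems on curves. The first is the
Grothendieck--Ogg--Shafarevich formula \cite{SGA5} for a constructible
complex $\cM$ on the projective line over an algebraically closed
field:
\begin{equation}
\chi(\bP^1,\cM)=2\rk\cM-\sum_{t}a_t(\cM).
\label{eqGOS}
\end{equation}
To state the second, let $k$ be algebraically closed, let
$T={\rm Spec}\,k[[t]]$, and let $\bar\eta$ be the spectrum of an
algebraic closure of $k((t))$. The subscripts $0$ and $\bar\eta$ denote
the closed and the geometric generic fiber over $T$.

\begin{thm}[{Deligne, Laumon \cite[Th\'eor\`eme 5.1.1]{DL}}]\label{thmDL}
Let $Y$ be the strict localization of $\bA^1_T$ at a closed point $y$
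of the closed fiber. Let $\cK$ be a constructible complex on $Y$ whose
cohomology sheaves are locally constant outside a closed subset
$\Delta$ finite over $T$. Then
\begin{equation}
\dim R\Gamma(Y_{\bar\eta},\cK)-\dim\cK_y
=a_y(\cK|_{Y_0})-\sum_{w\in\Delta_{\bar\eta}}a_w(\cK|_{Y_{\bar\eta}}).
\label{eqDL}
\end{equation}
\end{thm}

The reference treats the extension by zero of a locally constant sheaf,
with $\Delta$ flat over $T$. We may arrange the flatness by enlarging
$\Delta$. The general case then follows by additivity, since both sides
equal $\sum_w\dim\cK_w-\dim\cK_y$ when $\cK$ is supported on $\Delta$.

\subsection{The direct image at an isolated point}\label{ssloc}

Let $Y$ be a noetherian strictly local scheme whose closed point $y$
has algebraically closed residue field. Let $f\colon X\to Y$ be affine
of finite type and let $\cF$ be a constructible complex on $X$. Let
$Z\subset X$ be a closed subset, finite over $Y$, whose closed fiber is
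a single point $u$. Assume that $f$ is universally locally acyclic
relatively to $\cF$ on $X\sm Z$. Put
\[
B=X_{(u)},\qquad \cK=R(B\to Y)_*\cF .
\]
As $Z$ is strictly local, its inverse image in $B$ maps isomorphically
onto $Z$.

The next lemma says that $B\to Y$ behaves like a proper morphism. Call
a $Y$-scheme \emph{pro-quasi-finite} if it is a filtered limit of
affine quasi-finite $Y$-schemes. This property passes to strict
localizations and to integral extensions.

\begin{lm}\label{lmloc}
Let $R$ be a strictly local pro-quasi-finite $Y$-scheme with closed
point $r$.

{\rm 1.} The morphisms
$\cK_r\to R\Gamma(B\times_YR,\cF)\to R\Gamma(B\times_Yr,\cF)$
are isomorphisms.

{\rm 2.} Suppose that $R$ is a trait with geometric generic point $v$,
and let $f_R$ be the base change of $f$ to $R$. Then there is a Galois
equivariant distinguished triangle
\begin{equation}
\cK_r\longrightarrow\cK_v\longrightarrow
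\bigoplus_{z\in Z_r}\phi_z(\cF,f_R)\longrightarrow.
\label{eqtri}
\end{equation}

{\rm 3.} Let $Y'\to Y$ be a local morphism of noetherian strictly local
schemes with the same residue field, and define $B'$ and $\cK'$ from
$X\times_YY'\to Y'$. Then $\cK|_{Y'}\to\cK'$ is an isomorphism.
\end{lm}

\begin{proof}
Embed $X$ as an open subscheme in a proper $Y$-scheme $\bar X$ and
extend $\cF$ by zero. For an affine $Y$-scheme $S$, let $\Psi_S$ be the
restriction to $\bar X_y$ of $R(\bar X_S\to\bar X)_*\cF$. For a
geometric point $x$ of $X_y$ we have
\begin{equation}
(\Psi_S)_x=R\Gamma(X_{(x)}\times_YS,\cF),\qquad
R\Gamma(\bar X_y,\Psi_S)=R\Gamma(\bar X_S,\cF),
\label{eqPsi}
\end{equation}
the second by proper base change. We use the following observation
twice.

\begin{itemize}
\item[$(*)$] If a morphism in $D^+(\bar X_y)$ is an isomorphism on
$X_y\sm\{u\}$ and induces an isomorphism on $R\Gamma(\bar X_y,-)$, then
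it is an isomorphism at $u$.
\end{itemize}
Indeed, $u$ is isolated in the support of the cone, so the stalk of the
cone at $u$ is a direct summand of its global sections.

1. Let $x$ be a geometric point of $X_y\sm\{u\}$. By (A3) and local
acyclicity, the direct image of $\cF$ by $X_{(x)}\to Y$ is the constant
complex $\cF_x$. It commutes with pro-quasi-finite base change, by
(A3), Zariski's main theorem and passage to the limit. So $\Psi_R$ and
$\Psi_r$ both have stalk $\cF_x$ at $x$. The morphism
$\Psi_R\to\Psi_r$ is an isomorphism on global sections by
(\ref{eqPsi}) and proper base change over $R$. By $(*)$, the second
arrow of the statement is an isomorphism. The case $R=Y_{(r)}$ shows
that the composition is one too.

2. Let $\bar R$ be the normalization of $R$ in $v$, and let
$j\colon X_v\to X_{\bar R}$ be the open immersion. The cone of
$\cF\to Rj_*j^*\cF$ is the complex of vanishing cycles, placed on the
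closed fiber, and it is supported on the finite set $Z_r$. Pull back
along the pro-\'etale morphism $B\times_Y\bar R\to X_{\bar R}$ and take
cohomology. We obtain a triangle whose first two terms are
$R\Gamma(B\times_Y\bar R,\cF)$ and $R\Gamma(B\times_Yv,\cF)$. By 1, it
is (\ref{eqtri}).

3. Let $s$ be a geometric point of $Y'$. Define $\Psi'_s$ in the same
way as $\Psi_s$, with $Y'$ in place of $Y$. There is a canonical
morphism $\Psi_s\to\Psi'_s$ of complexes on $\bar X_y$. Both have
global sections $R\Gamma(\bar X_s,\cF)$, and both have stalk $\cF_x$ at
$x\neq u$ in $X_y$, by universal local acyclicity. By $(*)$, the
morphism $R\Gamma(B\times_Ys,\cF)\to R\Gamma(B'\times_{Y'}s,\cF)$ is an
isomorphism. By 1 and the invariance of cohomology under extension of
separably closed fields, it is the morphism $\cK_s\to\cK'_s$.
\end{proof}

\subsection{Continuity}

We return to $T={\rm Spec}\,k[[t]]$, with $k$ algebraically closed.

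\begin{pr}\label{prcont}
Let $\cF$ be a constructible complex on a $k$-scheme $W$ of finite
type. Let $g\colon W_T\to\bA^1_T$ be a $T$-morphism, universally
locally acyclic relatively to $\cF$ outside a closed subset $Z$. Let
$u$ be an isolated point of $Z_0$, and let $Z(u)$ be the finite set of
points of $Z_{\bar\eta}$ that specialize to $u$. Then
\begin{equation}
a_u(\cF,g_0)=\sum_{z\in Z(u)}a_z(\cF,g_{\bar\eta}).
\label{eqcont}
\end{equation}
\end{pr}

\begin{proof}
Since $T$ is henselian, we may replace $W_T$ by an affine open
neighborhood of $u$ in which $Z$ is finite over $T$ and $Z_0=\{u\}$.
Let $Y$ be the strict localization of $\bA^1_T$ at $y=g(u)$. After base
change to $Y$, which does not alter $Z$, we are in the situation of
Section \ref{ssloc}. Let $\Delta\subset Y$ be the image of $Z$. It is a
finite set of points, closed in $Y$ and finite over $T$.

We check that Theorem \ref{thmDL} applies to $\cK$. Apply
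(\ref{eqtri}) to $R=Y_0$ and to the strict localizations of $Y$ at its
points $w$ of codimension one. Starting from $\cK_y=\cF_u$ and using
(A2), we find that all the stalks of $\cK$ have finite dimensional
total cohomology. If $w\notin\Delta$, the third term of (\ref{eqtri})
vanishes, so the stalk at $w$ maps isomorphically to the generic stalk.
Hence the cohomology sheaves are locally constant on the connected
Dedekind scheme $Y\sm\Delta$, and $\cK$ is constructible.

Now apply (\ref{eqtri}) to $R=Y_0$ and to the strict localizations of
$Y_{\bar\eta}$ at the points $w\in\Delta_{\bar\eta}$. This gives
\[
a_y(\cK|_{Y_0})=a_u(\cF,g_0),\qquad
a_w(\cK|_{Y_{\bar\eta}})
=\sum_{z\in Z(u),\ g(z)=w}a_z(\cF,g_{\bar\eta}).
\]
Finally $W_T\to T$ is locally acyclic relatively to $\cF$, by (A1) for
$W\to{\rm Spec}\,k$. Thus
$R\Gamma(Y_{\bar\eta},\cK)=R\Gamma(B_{\bar\eta},\cF)=\cF_u=\cK_y$,
and the left hand side of (\ref{eqDL}) is zero.
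\end{proof}

\section{Characteristic cycle and the Milnor formula}\label{sCC}

From now on $k$ is a perfect field of characteristic $p\geqq0$, and $X$
is a smooth $k$-scheme of finite type, purely of dimension $n$. We
denote by $C=\bigcup_aC_a\subset T^*X$ a closed conical subset whose
irreducible components $C_a$ all have dimension $n$. We use the same
letters for their pull-backs to \'etale $X$-schemes and to extensions
of $k$.

\subsection{Isolated characteristic points}

\begin{df}\label{dfms}
{\rm 1. (\cite[1.2, 1.3]{Be})} A pair of morphisms $h\colon W\to X$ and
$f\colon W\to Y$ of smooth $k$-schemes is \emph{$C$-transversal} if, at
every geometric point $w$ of $W$, the relation $h^*\alpha=f^*\beta$
with $\alpha\in C_{h(w)}$ and $\beta\in T^*_{f(w)}Y$ forces $\alpha=0$
and $\beta=0$. A constructible complex $\cF$ is \emph{micro-supported}
on $C$ if $f$ is locally acyclic relatively to $h^*\cF$ for all such
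pairs.

{\rm 2.} Let $h$ be \'etale and let $Y$ be a curve. Write $df$ for the
pull-back of a local basis of $\Omega^1_Y$, so that the pair is
transversal exactly where $df\notin C$. A closed point $u\in W$ is
\emph{isolated} for $f$ if $df(w)\notin C$ for all $w\neq u$ near $u$.
For $A=\sum_am_a[C_a]$ we then write
$(A,df)_u=\sum_am_a(C_a,df)_u$ for the intersection multiplicity in
$T^*W$ at $df(u)$.

{\rm 3.} Such a pair $(f,u)$ is a \emph{test} for $C_a$ if $df(u)$ is a
smooth point of the reduced scheme $C$ and lies on $C_a$.
\end{df}

Our isolated points are the at most isolated characteristic points of
\cite{CC}. At a test we have $(A,df)_u=m_a(C_a,df)_u$ and
$(C_a,df)_u>0$. We use the following results of Beilinson.

\begin{itemize}
\item[(B1)] Every constructible complex is micro-supported on some $C$
as above \cite[Theorem 1.3]{Be}.
\item[(B2)] If $\cF$ is micro-supported on $C$, the local acyclicity in
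Definition \ref{dfms}.1 is universal \cite[Lemma 2.1 (ii)]{Be}, and
$\cF$ remains micro-supported on $C$ after any extension of $k$
\cite[Theorem 1.4 (iii)]{Be}.
\item[(B3)] A constant sheaf is micro-supported on the zero section. If
$\cF$ is micro-supported on $C$ and $X'$ is smooth, the pull-back of
$\cF$ to $X\times X'$ is micro-supported on $C\times T^*_{X'}X'$
\cite[Lemmas 2.1 (iii), 2.2 (i)]{Be}.
\end{itemize}

\begin{lm}\label{lmdim}
{\rm 1.} Over any field, let $P$ be an affine space parametrizing
functions $g$ on $X$ in an affine linear way. Assume that $g\mapsto dg(x)$
maps $P$ onto $T^*_xX$ for every geometric point $x$. Then
\[
Z_a=\{(x,g)\in X\times P\mid dg(x)\in C_a\}
\]
is irreducible of dimension $\dim P$. For $g$ in a dense open subset of
$P$, the set of $x$ with $dg(x)\in C$ is finite.

{\rm 2.} Assume that $k$ is algebraically closed and $X$ is affine. For
every closed point $\omega\in T^*X$, with image $u\in X$, there is
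$g\in\Gamma(X,\cO_X)$ such that $dg(u)=\omega$ and $u$ is isolated for
$g$. In particular every $C_a$ has a test.
\end{lm}

\begin{proof}
1. The morphism $X\times P\to T^*X$ is a Zariski locally trivial
fibration in affine spaces of dimension $\dim P-n$. This gives the
first assertion, and the second follows by counting dimensions.

2. Choose $x_1,\ldots,x_n\in\Gamma(X,\cO_X)$ that are \'etale
coordinates on an open neighborhood $W$ of $u$ and have $u$ as their
only common zero there. Let $P$ be the affine space of polynomials $g$
of degree $\leqq3$ in the $x_i$ with $dg(u)=\omega$. At a geometric
point $w\neq u$ of $W$ some $x_i(w)$ is nonzero. The polynomials
$x_i^2(x_j-x_j(w))$ have zero differential at $u$, and their
differentials at $w$ span $T^*_wX$. So 1 applies to $W\sm\{u\}$, and a
general $g\in P$ has the required property.
\end{proof}

\subsection{Characteristic cycle}

\begin{thm}\label{thmM}
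Let $\Lambda$ be a finite local ring of residue characteristic
invertible in $k$. Let $\cF$ be a constructible complex of
$\Lambda$-modules of finite tor-dimension on $X$, micro-supported on
$C$. There is a unique $\bQ$-linear combination
$CC\cF=\sum_am_a[C_a]$ such that
\begin{equation}
-\dt\phi_u(\cF,f)=(CC\cF,df)_u
\label{eqMil}
\end{equation}
for every \'etale morphism $W\to X$, every morphism $f\colon W\to Y$ to
a smooth curve and every closed point $u\in W$ isolated for $f$.

This cycle is independent of $C$ and additive in distinguished
triangles. It commutes with \'etale pull-back and with extension of
algebraically closed base fields.
\end{thm}

\begin{proof}
Until the last paragraph, $k$ is algebraically closed. Formula
(\ref{eqMil}) at a single test for $C_a$ determines $m_a$. This proves
uniqueness.

Assume first that $X$ is affine. We construct a cycle $A_X$ satisfying
(\ref{eqMil}) for all $f\in\Gamma(X,\cO_X)$. Fix a test for each $C_a$
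by Lemma \ref{lmdim}.2. Let $V\subset\Gamma(X,\cO_X)$ be a finite
dimensional subspace that contains these test functions and whose
differentials generate $\Omega^1_X$. It suffices to find a cycle that
works for all $f\in V$, because the tests show that it does not change
when $V$ is enlarged.

Apply Lemma \ref{lmdim}.1 to $P=V$, and put $Z_V=\bigcup_aZ_a$. The
projection $Z_a\to V$ is quasi-finite at the point given by the test,
so it is dominant. A geometric generic point of $Z_a$ is a pair
$(z_a,g_a)$ over an algebraically closed extension of $k$. Since $g_a$
is generic in $V$, the point $z_a$ is isolated for $g_a$. Moreover
$dg_a(z_a)$ lies over the generic point of $C_a$, so it is on no other
component. Define
\begin{equation}
m_a=-\frac{a_{z_a}(\cF,g_a)}{(C_a,dg_a)_{z_a}},\qquad
A_X=\sum_am_a[C_a].
\label{eqma}
\end{equation}
Then (\ref{eqMil}) holds for these generic pairs by definition.

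Let $f\in V$ and let $u$ be isolated for $f$. Consider the morphisms
\[
X\longleftarrow X\times V\longrightarrow\bA^1\times V,\qquad
(x,g)\mapsto(g(x),g).
\]
This pair is $C$-transversal outside $Z_V$. Indeed, a relation as in
Definition \ref{dfms}.1 has $X$-component $\alpha=\lambda\,dg(x)$,
where $\lambda$ is the $\bA^1$-component of $\beta$. If
$dg(x)\notin C$, then $\lambda=0$, and hence $\alpha=0$ and $\beta=0$.
By (B2), the second morphism is universally locally acyclic relatively
to $\cF$ outside $Z_V$. If $(u,f)\notin Z_V$, both sides of
(\ref{eqMil}) vanish. Suppose that $(u,f)\in Z_V$.

Choose a basis $(e_i)$ of $V$ and series $c_i\in t\,k[[t]]$
algebraically independent over $k$. The function $g=f+\sum_ic_ie_i$
defines a morphism $T\to V$ that sends the closed point to $f$ and the
generic point to the generic point. Put $Z=Z_V\times_VT$. Proposition
\ref{prcont} gives
\[
a_u(\cF,f)=\sum_{z\in Z(u)}a_z(\cF,g_{\bar\eta}),
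\]
and we also have
\[
(C_a,df)_u=\sum_{z\in Z(u)}(C_a,dg_{\bar\eta})_z .
\]
To see the latter, restrict to a neighborhood of $u$ in $X_T$ where $Z$
is finite over $T$ with closed fiber $\{u\}$. The derived pull-back of
$\cO_{C_a}$ by $dg$ is bounded, coherent and supported on $Z$. Its
sections form a perfect complex of $k[[t]]$-modules. By Serre's Tor
formula, the two sides are the Euler characteristics of this complex at
the two points of $T$.

Each $(z,g_{\bar\eta})$ is a point of some $Z_a$ above the generic
point of $V$. As $\dim Z_a=\dim V$, it is obtained from $(z_a,g_a)$ by
a field extension. So (\ref{eqMil}) holds for each $(z,g_{\bar\eta})$,
and summing over $z$ proves it for $(u,f)$.

If $W\to X$ is an \'etale morphism of affine schemes, then by Lemma
\ref{lmdim}.2 every component of the pull-back of $C$ has a test pulled
back from $X$. Hence $A_W$ is the pull-back of $A_X$. For general $X$,
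the cycles attached to the affine open subsets therefore glue to a
cycle $CC\cF$. It satisfies (\ref{eqMil}) in general, as we see by
shrinking $W$ and composing $f$ with an \'etale coordinate on $Y$.

If $C\subset C'$, the cycle for $C$ satisfies the conditions for $C'$.
Passing to a union, we get the independence of $C$. Additivity and the
two compatibilities are checked at tests, using (B2) for a field
extension.

Finally, let $k$ be perfect. The cycle over $\bar k$ is Galois
invariant by uniqueness. Since the $C_a$ are geometrically reduced, it
descends to a cycle on $T^*X$ with the same coefficients. Formula
(\ref{eqMil}) can be checked at a geometric point above $u$. A test
over $\bar k$ is defined over a finite extension $k'$ of $k$. It gives
a test over $k$, because $X_{k'}\to X$ is \'etale and $\bA^1_{k'}$ is a
smooth curve over $k$. So uniqueness holds over $k$ as well.
\end{proof}

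\section{The index formula}\label{sEP}

In this section $k$ is algebraically closed, $X$ is projective and
$\cF$ is micro-supported on $C$. We fix a projective embedding of $X$
and let $E$ be its space of linear forms.

\subsection{A function with conjugate poles}

Let $d>n$ be a prime number. Let $L$ be the function field of the
affine space $E^d\times E^d$, and let $s_i,h_i\in E\otimes_kL$, for
$i\in\bZ/d\bZ$, be the universal linear forms. The group $\bZ/d\bZ$
acts on $L$ by shifting the indices. Let $L_0$ be the fixed field, let
$\Omega$ be an algebraic closure of $L$, and let $\sigma$ be an
automorphism of $\Omega$ over $L_0$ that lifts a generator. Define
\[
D=\Bigl\{\prod_ih_i=0\Bigr\}\subset X_\Omega,\qquad
U=X_\Omega\sm D,\qquad
f=\sum_i\frac{s_i}{h_i}\colon U\to\bA^1_\Omega .
\]
All three are defined over $L_0$.

For $I\subset\bZ/d\bZ$, let $D_I\subset X_\Omega$ be the locus where
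$h_i$ vanishes exactly for $i\in I$. More than $n$ generic hyperplanes
have no common point on $X$. Thus $D$ is the disjoint union of the
$D_I$ for the subsets $I$ that are neither empty nor all of
$\bZ/d\bZ$. Below, $I$ always runs through these subsets. The
automorphism $\sigma$ permutes the $D_I$ by translating $I$, and since
$d$ is prime, all the orbits on the index set have length $d$.
Consequently,
\begin{equation}
\sum_Ib(I)\equiv0\pmod d
\quad\text{for every $\sigma$-invariant integer valued function $b$.}
\label{eqdiv}
\end{equation}

The set $\Sigma=\{u\in U\mid df(u)\in C\}$ is finite. To see this, work
over the field generated by the coefficients of the $h_i$, and apply
Lemma \ref{lmdim}.1 to the space of all $(s_i)$. Its hypothesis holds
because the functions $s/h_1$, for $s\in E$, already embed $U$ in an
affine space.

\subsection{Two congruences}

\begin{pr}\label{prcong}
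With the notation above, the following congruences hold modulo $d$.

{\rm 1.} $\displaystyle\chi(X,\cF)\equiv-\sum_{u\in\Sigma}a_u(\cF,f)$.

{\rm 2.} $\displaystyle(C_a,T^*_XX)_{T^*X}\equiv\sum_{u\in\Sigma}(C_a,df)_u$
for every $a$.
\end{pr}

\begin{proof}
1. We work over $\Omega$, which does not change $\chi(X,\cF)$. The
numbers $\chi_c(D_I,\cF)$ are $\sigma$-invariant by transport of
structure. So $\chi(X,\cF)\equiv\chi_c(U,\cF)$ by (\ref{eqdiv}).

Let $\gamma\colon U\to X\times\bP^1$ be the graph of $f$, and put
$\cM=R{\rm pr}_{2*}\gamma_!\cF$. Then
$\chi_c(U,\cF)=\chi(\bP^1,\cM)$. For $t\in\bP^1(\Omega)$, let $\Phi_t$
be the complex of vanishing cycles of $\gamma_!\cF$ for ${\rm pr}_2$ at
$t$, regarded as a complex on $X$. It is constructible by (A2) and zero
for almost all $t$ by (A1). By proper base change,
$\phi_t(\cM,{\rm id})=R\Gamma(X,\Phi_t)$.

The graph is closed in $U\times\bP^1$. Hence $\Phi_t|_U$ is the complex
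of vanishing cycles of $(\cF,f)$ at $t$, which by (B2) is supported on
$\Sigma\cap f^{-1}(t)$. Cutting $X$ into $U$ and the $D_I$, we obtain
\[
\sum_ta_t(\cM)=\sum_{u\in\Sigma}a_u(\cF,f)
+\sum_I\Bigl(\sum_t\dt R\Gamma_c(D_I,\Phi_t)\Bigr).
\]
Since $\cM_\infty=0$ and $\Phi_\infty|_U=0$, we also have
\[
\rk\cM=\sum_I\dim R\Gamma_c(D_I,\Phi_\infty).
\]
The automorphism $\sigma$ preserves $\cF$ and $f$, permutes the points
$t$ and fixes $\infty$. So in both formulas the term indexed by $I$ is
a $\sigma$-invariant integer, and both sums over $I$ are divisible by
$d$. The assertion now follows from (\ref{eqGOS}).

2. We work over $L_0$, and write $D_0$ and $U_0$ for the models of $D$
and $U$. The set of $\Omega$-points above a closed point of $D_0$ is
stable under $\sigma$. Counting them stratum by stratum, we see from
(\ref{eqdiv}) that their number is divisible by $d$. Thus every closed
point of $D_0$ has degree divisible by $d$. By the exact sequence
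\[
{\rm CH}_0(D_0)\longrightarrow{\rm CH}_0(X_{L_0})
\longrightarrow{\rm CH}_0(U_0)\longrightarrow0
\]
of \cite[Proposition 1.8]{Fu}, the degree induces a homomorphism
${\rm CH}_0(U_0)\to\bZ/d\bZ$.

All sections of a vector bundle define the same Gysin map
\cite[Corollary 6.5]{Fu}. So the pull-backs of $[C_a]$ by the zero
section and by $df$ agree in ${\rm CH}_0(U_0)$. The first is the
restriction of a class on $X_{L_0}$ of degree
$(C_a,T^*_XX)_{T^*X}$. The second is represented by the intersection
cycle, which has degree $\sum_{u\in\Sigma}(C_a,df)_u$.
\end{proof}

\begin{thm}\label{thmEP}
Let $X$ be a projective smooth variety over an algebraically closed
field $k$, and let $\Lambda$ be a finite local ring of residue
characteristic invertible in $k$. For every constructible complex $\cF$
of $\Lambda$-modules of finite tor-dimension on $X$, we have
\begin{equation}
\chi(X,\cF)=(CC\cF,T^*_XX)_{T^*X}.
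\label{eqEP}
\end{equation}
\end{thm}

\begin{proof}
Let $N\geqq1$ be a common denominator of the coefficients of $CC\cF$.
For every prime $d>n$, Proposition \ref{prcong} and the Milnor formula
over $\Omega$ give
\[
N\chi(X,\cF)\equiv-N\sum_{u\in\Sigma}a_u(\cF,f)
=\sum_{u\in\Sigma}(N\,CC\cF,df)_u
\equiv(N\,CC\cF,T^*_XX)_{T^*X}
\]
modulo $d$. The two outer integers do not depend on $d$, so they are
equal.
\end{proof}

\section{Integrality}\label{sZ}

Until the final theorem, $k$ is algebraically closed. The scheme $X$ is
no longer assumed projective. We write $CC\cF=\sum_am_a[C_a]$.

\subsection{Transversal tests}

\begin{lm}[{cf.\ \cite[4.12]{Be}}]\label{lmtr}
Let $\omega\in C_a$ be a smooth closed point of $C$ above $u\in X$, and
let $g$ be a function near $u$ with $dg(u)=\omega$. Let $r$ be the
dimension of the intersection of the tangent spaces at $\omega$ of $C$
and of the section $dg$. If $p\neq2$ or if $r$ is even, then $m_a$ is
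an integer.
\end{lm}

\begin{proof}
Put $P=T_uX$. The section $dg$ and the fiber $T^*_uX$ split the tangent
space of $T^*X$ at $\omega$ as $P\oplus P^\vee$. Let $q$ be a quadratic
form on $P$, regarded as a function through local coordinates centered
at $u$. The tangent space of the section $d(g+q)$ is the graph of the
polar form $b\colon P\to P^\vee$ of $q$.

Let $\Theta\subset P\oplus P^\vee$ be the tangent space of $C$. Put
$N=\Theta\cap P$, and let $N'\subset P$ be the annihilator of the image
of $\Theta$ in $P^\vee$. Since $\dim\Theta=n$, both $N$ and $N'$ have
dimension $r$, so they have a common complement $Q$ in $P$. By the
hypothesis, $P/Q$ carries a quadratic form with nondegenerate polar
form. Let $q$ be its pull-back, so that $b$ has kernel $Q$.

Suppose that $(v,bv)\in\Theta$. Then $bv$ vanishes on $N'$ and on $Q$,
so $bv=0$. Hence $v\in Q\cap N=0$. Thus $d(g+q)$ meets $C$
transversally at $\omega$, and (\ref{eqMil}) gives
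$m_a=-a_u(\cF,g+q)\in\bZ$.
\end{proof}

\subsection{The product with a line}

For a complex $\cF$ on $X$, we write $\cF'$ for its pull-back to
$X\times\bA^1$. By (B3) we have $CC\cF'=\sum_am'_a[C'_a]$, where
$C'_a=C_a\times T^*_{\bA^1}\bA^1$.

\begin{pr}\label{prline}
If $p=2$, then $m'_a=-m_a$ for every $a$.
\end{pr}

\begin{proof}
Suppose first that $X$ is a connected projective curve, of genus $g_X$.
The components of $C$ are then the zero section and fibers $T^*_xX$.
Let $e_0(\cF)$ and $e_x(\cF)$ denote the corresponding sums
$m_a+m'_a$. They are additive in $\cF$ and \'etale local. Apply Theorem
\ref{thmEP} to $X$ and to $X\times\bP^1$. Taking the product with
$\bP^1$ multiplies the Euler characteristic by $2$, and it multiplies
the intersection number of each component with the zero section by
$-2$. Therefore
\begin{equation}
(2g_X-2)\,e_0(\cF)+\sum_xe_x(\cF)=0.
\label{eqsum}
\end{equation}

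For the constant sheaf all the $e_x$ vanish by (B3). Taking $X=\bP^1$,
we get $e_0(\Lambda)=0$. By \'etale localization and additivity,
$e_0(\cF)=0$ for every $\cF$ on every curve. Applied to a skyscraper
sheaf, (\ref{eqsum}) now shows that its $e_x$ vanish. By additivity
again, $e_x(\cF)=0$ whenever the inertia group at $x$ acts trivially on
the cohomology of the generic stalk of $\cF$.

Fix a point $x$. There is a finite covering of $X$ by a smooth
projective curve, possibly disconnected, that is \'etale above $x$ and
kills the local monodromy of $\cF$ at all points not above $x$. Indeed,
at each of the finitely many other points where this monodromy is
nontrivial, choose a finite Galois extension of the local field that
kills it. Let $M$ be a common multiple of their degrees. Take a product
of copies of the chosen extension, of total degree $M$, at each of
these points, and take the split algebra of degree $M$ at $x$. By weak
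approximation and Krasner's lemma, these \'etale algebras are the
completions of one \'etale algebra over $k(X)$, which defines the
covering. Summing (\ref{eqsum}) over its components gives
$Me_x(\cF)=0$. This proves the proposition for projective curves.

In general, let $(g,u)$ be a test for $C_a$, where $g$ is a function
with $g(u)=0$, and let $y$ be the coordinate of $\bA^1$. Since
$d(y^3)=y^2dy$, the pair $(g+y^3,(u,0))$ is a test for $C'_a$, with
twice the intersection multiplicity. By (\ref{eqMil}), the equality
$m'_a=-m_a$ is equivalent to
\begin{equation}
a_{(u,0)}(\cF',g+y^3)=-2\,a_u(\cF,g).
\label{eqcube}
\end{equation}

Let $z$ be the coordinate on the target of $g$. Form the complex $\cK$
of Section \ref{ssloc} on $\bA^1_{(0)}$, with $Z=\{u\}$. It is
constructible by (\ref{eqtri}) and (A2), and
$a_u(\cF,g)=a_0(\cK,z)$. By Lemma \ref{lmloc}.3, the direct image of
$\cF'$ by
\[
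g\times{\rm id}\colon(X\times\bA^1)_{(u,0)}\longrightarrow\bA^2_{(0,0)}
\]
is the pull-back $\cK'$ of $\cK$. As $g+y^3$ is the composition of
$g\times{\rm id}$ with $z+y^3$, it follows that
$a_{(u,0)}(\cF',g+y^3)=a_{(0,0)}(\cK',z+y^3)$. So it suffices to prove
(\ref{eqcube}) for $(\cK,z,0)$. Spread $\cK$ out to an \'etale
neighborhood of $0$ and extend it by zero to a smooth projective curve.
There $(z,0)$ is a test for the cotangent fiber, and (\ref{eqcube})
follows from the first part of the proof.
\end{proof}

\begin{thm}\label{thmZ}
In the situation of Theorem {\rm \ref{thmM}}, the coefficients of
$CC\cF$ are integers.
\end{thm}

\begin{proof}
We may assume that $k$ is algebraically closed. For a component $C_a$,
choose $\omega$ and $g$ as in Lemma \ref{lmtr}. That lemma proves
$m_a\in\bZ$ unless $p=2$ and $r$ is odd. In this case, pull $g$ back to
$X\times\bA^1$. For the component $C'_a$ at the point $(u,0)$, the
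number $r$ is replaced by $r+1$, so $m'_a\in\bZ$ by the same lemma.
Proposition \ref{prline} then gives $m_a=-m'_a\in\bZ$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abe}
T.~Abe, \emph{Ramification theory from homotopical point of view, I},
arXiv:2206.02401.

\bibitem{Be}
A.~Beilinson, \emph{Constructible sheaves are holonomic},
Selecta Math.\ 22 (2016), 1797--1819.

\bibitem{TF}
P.~Deligne, \emph{Th\'eor\`emes de finitude en cohomologie
$\ell$-adique}, in SGA $4\frac12$, Lecture Notes in Math.\ 569,
Springer, 1977.

\bibitem{ELW}
H.~Esnault, M.~Levine, O.~Wittenberg, \emph{Index of varieties over
Henselian fields and Euler characteristics of coherent sheaves},
arXiv:1207.1883.

\bibitem{Fu}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{SGA5}
A.~Grothendieck, \emph{Formule d'Euler--Poincar\'e en cohomologie
\'etale}, Expos\'e X in SGA 5, Lecture Notes in Math.\ 589, Springer,
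1977.

\bibitem{app}
L.~Illusie, \emph{Appendice \`a Th\'eor\`emes de finitude en
cohomologie $\ell$-adique}, in SGA $4\frac12$, Lecture Notes in Math.\
569, Springer, 1977.

\bibitem{TS}
L.~Illusie, \emph{Around the Thom--Sebastiani theorem}, with an
appendix by W.~Zheng, arXiv:1604.07004.

\bibitem{DL}
G.~Laumon, \emph{Semi-continuit\'e du conducteur de Swan (d'apr\`es
P.~Deligne)}, Ast\'erisque 82--83 (1981), 173--219.

\bibitem{Or}
F.~Orgogozo, \emph{Modifications et cycles proches sur une base
g\'en\'erale}, Int.\ Math.\ Res.\ Not.\ 2006, Art.\ ID 25315.

\bibitem{CC}
T.~Saito, \emph{The characteristic cycle and the singular support of a
constructible sheaf}, Invent.\ Math.\ 207 (2017), 597--695. We follow
the published numbering. In arXiv:1510.03018 the section numbers are
smaller by one.

\bibitem{notes}
T.~Saito, \emph{Notes on the characteristic cycle of a constructible
sheaf}, arXiv:1603.07865.

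\bibitem{push}
T.~Saito, \emph{On the proper push-forward of the characteristic cycle
of a constructible sheaf}, arXiv:1607.03156.

\bibitem{SXY}
T.~Saito, J.~Xiong, E.~Yang, \emph{Singular supports, characteristic
cycles, and microlocalization of constructible sheaves},
arXiv:2609.06625.

\bibitem{Se}
J.-P.~Serre, \emph{Linear representations of finite groups},
Graduate Texts in Math.\ 42, Springer, 1977.

\end{thebibliography}

\end{document}
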